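\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stable non-orientable minimal surfaces in flat tori]{Stable non-orientable minimal surfaces of unbounded genus in flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ros, a closed non-orientable stable minimal surface in a flat three-torus has Euler characteristic $-2$. We show that there is no such bound in any higher dimension: every flat torus of dimension at least four contains immersed non-orientable stable minimal surfaces of every even negative Euler characteristic. They are obtained by minimizing a sum of Hodge norms near a boundary point of moduli space, at which hexagonal tori are attached to a quotient of a Schwarz surface.
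\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the topology of stable minimal surfaces in flat tori. We prove:

\begin{theorem}\label{thm-main}
Let $T$ be a flat torus of dimension $n\geq4$, and let $q\geq4$ be even. Then the closed non-orientable surface of genus $q$ admits a stable minimal immersion into $T$. If $q>n$, the immersion can be chosen to be full.
\end{theorem}

The terms are used as follows.

\begin{definition}
The closed non-orientable surface of \emph{genus} $q$ is the connected sum of $q$ projective planes. Its Euler characteristic is $2-q$ and its first Betti number is $q-1$. Immersions have no branch points. A minimal immersion is \emph{stable} if the second variation of area is non-negative on all sections of its normal bundle. It is \emph{full} if its image lies in no translate of a proper subtorus.
\end{definition}

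We first place the theorem among earlier results, and then describe the construction.

\subsection{Stability in flat tori}
For closed orientable surfaces, stability is closely tied to complex geometry. In a flat three-torus a stable orientable minimal surface is flat. In a flat four-torus it is holomorphic for some orthogonal complex structure, by a theorem of Micallef \cite{Mi}. Arezzo and Micallef \cite{AM} found stable orientable surfaces that are not holomorphic in certain tori of higher dimension, by deforming holomorphic curves. Since holomorphic curves are calibrated, orientable stable surfaces of large genus are plentiful from dimension four on.

\subsection{The non-orientable case}
A non-orientable surface cannot be holomorphic, and it carries no real homology class that could be calibrated. Stable examples exist nevertheless. Ross \cite{Ross} found them among the quotients of the $P$ and $D$ surfaces of Schwarz, and they have genus $4$. In dimension three no other topology is possible.

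\begin{theorem}[Ros \cite{Ros}]\label{thm-ros}
A closed non-orientable stable minimal surface immersed in a flat three-torus has genus $4$.
\end{theorem}

This comes from a lower bound for the Morse index in terms of the first Betti number. That bound was extended to hypersurfaces of flat tori, under a condition on the principal curvatures, by Ambrozio, Carlotto and Sharp \cite{ACS}. The method is specific to codimension one, and it leaves the following question.

\begin{problem}\label{problem}
Let $n\geq4$. Is the genus of the closed non-orientable stable minimal surfaces in a flat $n$-torus bounded?
\end{problem}

We know of no earlier answer for any $n\geq4$. Theorems \ref{thm-main} and \ref{thm-ros} give the answer for every torus.

\begin{corollary}
In a flat torus of dimension $n\geq3$, the closed non-orientable immersed stable minimal surfaces have bounded genus if and only if $n=3$.
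\end{corollary}

We do not decide whether odd genera occur, or whether the surfaces can be chosen embedded.

\subsection{Strategy of the proof}
Let $N$ be a closed connected non-orientable surface of negative Euler characteristic, and let $\Tc(N)$ be its Teichm\"uller space. For $h\in H^1(N;\R^d)$ and $\sigma\in\Tc(N)$, let $\theta_{h,\sigma}$ be the $\R^d$-valued harmonic one-form in the class $h$, and put
\[
D_h(\sigma)=\int_N|\theta_{h,\sigma}|^2 .
\]
This is the sum of the squared Hodge norms of the components of $h$. Minimizing energy first over maps and then over conformal structures is the method of Schoen--Yau \cite{SY} and Sacks--Uhlenbeck \cite{SU}; for flat tori see \cite{AM}. We use it locally.

\begin{definition}\label{def-good}
The class $h$ is \emph{good} if there is a non-empty compact set $K\subset\Tc(N)$ with the following property: every minimum point $\sigma$ of $D_h|_K$ lies in the interior of $K$, and $\theta_{h,\sigma}$ vanishes nowhere.
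\end{definition}

The first step removes the torus from the problem.

\begin{proposition}\label{prop-reduction}
Suppose that $H^1(N;\R^d)$ contains a good class. Then $N$ admits a stable minimal immersion into every flat torus of dimension $n\geq d$. If $n\leq b_1(N)$, the immersion can be chosen to be full.
\end{proposition}

The second step produces good classes. In a conformal coordinate $z$, write a harmonic form as the differential of $2\Re F(z)$, with $F$ holomorphic. The form is \emph{conformal} if $F'\cdot F'=0$. In that case the vanishing of $F''\cdot F''$ does not depend on the coordinate, and we call the form \emph{non-isotropic} if $F''\cdot F''$ is not identically zero.

\begin{theorem}[adding handles]\label{thm-handles}
Let $N_0$ be a surface as above, and let $h_0\in H^1(N_0;\R^d)$. Suppose that $D_{h_0}$ has a strict local minimum at $\sigma_0$, and that $\theta_{h_0,\sigma_0}$ is conformal, non-isotropic and nowhere zero. Let $N$ be the connected sum of $N_0$ and $k$ tori, where $k\geq1$ is arbitrary. Then $H^1(N;\R^{d+1})$ contains a good class.
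\end{theorem}

So one additional dimension suffices for any number of handles. The reason is as follows.

\begin{enumerate}
\item[(i)] We attach tori of size $\eps$, whose periods lie in tangent planes of the initial surface and have the reversed orientation. At order $\eps^2$ the energy then fixes the position and the gluing parameter of each torus. It does not depend on the modulus $\mu$ of the torus.
\item[(ii)] The modulus first appears at order $\eps^4$, through a harmonic function of $\mu$. This function has no local minimum, in agreement with Theorem \ref{thm-ros}. At the hexagonal torus its Hessian vanishes by symmetry, and its gradient is non-zero because the modular form $g_2$ has a simple zero there.
\item[(iii)] We give the new coordinate periods of size $\eps^2$ on the tori. Its Hodge norm also contributes at order $\eps^4$, and has positive Hessian in $\mu$. The periods can be chosen to cancel the gradient in (ii), which leaves a strict minimum.
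\end{enumerate}

Opening nodes is a familiar way to construct minimal surfaces, notably in the work of Traizet \cite{Tr}. The differentials $\wp\,dv$ and $d\wp$ that describe our handle are those of the Chen--Gackstatter surface \cite{CG}, taken on a different lattice. Our expansion of the energy is a real form of the variational formulas of Fay \cite{Fay} and Yamada \cite{Ya}, and we derive what we need directly.

Section \ref{sec-reduction} proves Proposition \ref{prop-reduction} and deduces Theorem \ref{thm-main} from Theorem \ref{thm-handles}. Section \ref{sec-handles} proves Theorem \ref{thm-handles}, using two propositions on harmonic forms. These are established in Section \ref{sec-forms}.

\subsection*{Notations}
\begin{enumerate}
\item For $a,b\in\C^d$ we write $a\cdot b=\sum a_ib_i$ and $|a|^2=a\cdot\bar a$.
\item We identify $H^1(N;\R^d)$ with $\operatorname{Hom}(H_1(N;\Z),\R^d)$.
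\item We put $\rho=e^{2\pi i/3}$. The symbols $\wp$, $\zeta$ and $g_2$ have their usual meaning for a lattice in $\C$.
\end{enumerate}

\section{Energy on Teichm\"uller space and the reduction}\label{sec-reduction}

\subsection{Local minima of the energy}

\begin{lemma}\label{lem-stable}
Let $\sigma$ be a local minimum point of $D_h$, and put $\theta=\theta_{h,\sigma}$. Then $\theta$ is conformal. If $\theta$ vanishes nowhere and the periods of $h$ lie in a lattice $\Gamma\subset\R^n$, then $f=\int\theta:N\to\R^n/\Gamma$ is a stable minimal immersion.
\end{lemma}

\begin{proof}
Let $g_s$ be a smooth path of metrics with $g_0$ in the class $\sigma$. A harmonic form has the least norm in its cohomology class. Hence for small $s$,
\[
\int_N|\theta|^2_{g_s}\,dA_{g_s}\ \geq\ D_h([g_s])\ \geq\ D_h(\sigma),
\]
with equality at $s=0$. So the derivative of the left side vanishes at $s=0$, for every path. This says that the trace-free part of the symmetric tensor $\theta\cdot\theta$ is zero, that is, $\theta$ is conformal.

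Under the further assumptions $f$ is a conformal immersion. Let $f_s$ be a smooth variation of $f$, and let $\sigma_s$ be the conformal class of the metric induced by $f_s$. The form $df_s$ represents $h$, so for small $s$,
\[
2\operatorname{Area}(f_s)\ \geq\ D_h(\sigma_s)\ \geq\ D_h(\sigma)=2\operatorname{Area}(f).
\]
Thus $f$ is minimal and stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reduction}]
Write the torus as $\R^n/\Gamma$. Through $\R^d\subset\R^n$ we have a good class $h\in H^1(N;\R^n)$, with a compact set $K$ as in Definition \ref{def-good}.

Every class near $h$ is good, with the same $K$. Indeed, let $h_i\to h$, and let $\sigma_i$ minimize $D_{h_i}$ on $K$. A subsequence of the $\sigma_i$ converges to a minimum point $\sigma$ of $D_h|_K$. Harmonic forms depend continuously on the class and on the conformal structure. Hence, far enough along this subsequence, $\sigma_i$ is interior to $K$ and $\theta_{h_i,\sigma_i}$ vanishes nowhere.

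We can therefore choose a good class $h'$ with periods in $\Gamma\otimes\mathbb Q$. If $n\leq b_1(N)$, we can also require the periods to span $\R^n$. Some positive integer multiple of $h'$ has periods in $\Gamma$, and it is still good. Lemma \ref{lem-stable} gives the immersion, which is full when the periods span $\R^n$.
\end{proof}

\subsection{The initial surface}
Let $X$ be the compact Riemann surface of genus three given by $y^2=z^8-14z^4+1$, and put
\[
\phi=\bigl(1-z^2,\ i(1+z^2),\ 2z\bigr)\frac{dz}{y}.
\]
The form $\phi$ is holomorphic and nowhere zero, and $\phi\cdot\phi=0$. Its real and imaginary parts integrate to the conjugate Schwarz surfaces $P$ and $D$, in some order. The two surfaces have the same metric, the same unit normal $\nu$, and the same index form
\[
I(f)=\int_X\bigl(|\nabla f|^2+2\kappa f^2\bigr),
\]
where $\kappa$ is the Gauss curvature. We use the following result.

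\begin{theorem}[Ross \cite{Ross}]\label{thm-ross}
The form $I$ has index one. Its kernel consists of the functions $a\cdot\nu$ with $a\in\R^3$.
\end{theorem}

The map $\iota(z,y)=(-1/\bar z,\,-\bar y/\bar z^4)$ is an antiholomorphic involution of $X$ without fixed points, and $\iota^*\phi=\bar\phi$. So $N_0=X/\iota$ is a non-orientable surface of genus $4$ with a conformal structure $\sigma_0$, and $\Re\phi$ descends to a harmonic form $\theta_0$ on $N_0$. Let $h_0$ be its class.

The form $\theta_0$ is conformal and nowhere zero. It is non-isotropic, because the derivative of $(1-z^2,i(1+z^2),2z)$ has square $4$.

\begin{lemma}\label{lem-schwarz}
The function $D_{h_0}$ has a strict local minimum at $\sigma_0$.
\end{lemma}

\begin{proof}
Normal fields on $N_0$ are the fields $f\nu$ on $X$ with $f\circ\iota=-f$. The first eigenfunction of $I$ is positive and $\iota$-invariant, so it is orthogonal to all such $f$. By Theorem \ref{thm-ross} there is $c>0$ with $I(f)\geq c\|f\|_{H^1}^2$ whenever $f\circ\iota=-f$ and $f$ is orthogonal to the functions $a\cdot\nu$.

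Represent a neighbourhood of $\sigma_0$ by a smooth family of conformal structures. Let $U_\sigma$ be a primitive of $\theta_{h_0,\sigma}$ on the universal cover. These maps have the same periods, and we may take $U_\sigma\to U_{\sigma_0}$ smoothly as $\sigma\to\sigma_0$. Areas will be taken over a fundamental domain.

Up to a diffeomorphism of $N_0$ near the identity, $U_\sigma$ is the normal graph over $U_{\sigma_0}$ of a $C^1$-small field $f\nu$. By the implicit function theorem, we can translate $U_\sigma$ so that $f$ is orthogonal to all $a\cdot\nu$. Since $X$ covers $N_0$ twice,
\[
\operatorname{Area}(U_\sigma)-\operatorname{Area}(U_{\sigma_0})
=\tfrac14I(f)+O\bigl(\|f\|_{C^1}\|f\|_{H^1}^2\bigr)\ \geq\ \tfrac c8\|f\|_{H^1}^2 .
\]
Therefore
\[
D_{h_0}(\sigma)\ \geq\ 2\operatorname{Area}(U_\sigma)\ \geq\ 2\operatorname{Area}(U_{\sigma_0})=D_{h_0}(\sigma_0).
\]
If equality holds, then $U_\sigma$ is conformal for $\sigma$ and $f=0$. In that case $\sigma$ is the pull-back of $\sigma_0$ by a diffeomorphism near the identity, so $\sigma=\sigma_0$ in $\Tc(N_0)$.
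\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, assuming Theorem \ref{thm-handles}]
Write $q=4+2k$. If $k=0$, the class $h_0$ is good by Lemma \ref{lem-schwarz}. If $k\geq1$, Theorem \ref{thm-handles} with $d=3$ gives a good $\R^4$-valued class on the surface of genus $q$. In both cases we apply Proposition \ref{prop-reduction}, with $b_1=q-1$.
\end{proof}

\section{Construction of good classes by adding handles}\label{sec-handles}

In this section $N_0$, $h_0$ and $\sigma_0$ are as in Theorem \ref{thm-handles}. We describe one handle in \S\ref{sec-hex}, construct the family of surfaces in \S\ref{sec-family}, and minimize the energy over this family in \S\ref{sec-minimize}.

\subsection{Tori near the hexagonal torus}\label{sec-hex}
Let $\Lambda$ be the positive real multiple of $\Z+\rho\Z$ with covolume $\pi$. For $|\mu|<1$ put
\[
\Lambda_\mu=\{\lambda+\mu\bar\lambda:\lambda\in\Lambda\},\qquad Y_\mu=\C/\Lambda_\mu .
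\]
This is a holomorphic family of tori, with area $\pi(1-|\mu|^2)$ and with $H_1(Y_\mu;\Z)=\Lambda$. The period ratio $(\rho+\mu\bar\rho)/(1+\mu)$ is a M\"obius function of $\mu$, so $\mu$ is a coordinate on the Teichm\"uller space of the torus. We write $v$ for the coordinate on $\C$. The real-linear function
\[
L_\mu(v)=\frac{\bar v-\bar\mu v}{1-|\mu|^2}
\]
has period $\bar\lambda$ along the cycle $\lambda$.

By Legendre's relation, $\zeta(v)-\bar v/(1-|\mu|^2)$ becomes $\Lambda_\mu$-periodic after adding a suitable multiple of $v$. Hence there is a unique number $\alpha(\mu)$ such that
\[
Z_\mu(v)=\zeta(v)+\alpha(\mu)v
\]
has the same periods as $L_\mu$. These periods do not depend on $\mu$, so $\alpha$ is holomorphic. Near $0\in Y_\mu$ we use the coordinate
\[
w=1/Z_\mu(v)=v+O(v^3),
\]
which is an odd function of $v$. Define $c(\mu)$ by
\begin{equation}\label{eq-c}
\wp=w^{-2}+\text{const}+c(\mu)w^2+O(w^4).
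\end{equation}

\begin{lemma}\label{lem-c}
The function $c$ is holomorphic, and $c(\mu)=c_1\mu+O(|\mu|^4)$ with $c_1\neq0$.
\end{lemma}

\begin{proof}
We have $Z_\mu=v^{-1}+\alpha v-g_2v^3/60+\cdots$ and $\wp=v^{-2}+g_2v^2/20+\cdots$. Comparing $\wp$ with $Z_\mu^2$ gives
\[
c(\mu)=\tfrac1{12}\,g_2(\Lambda_\mu)-\alpha(\mu)^2 .
\]
Next, $\rho\Lambda_\mu=\Lambda_{\rho^2\mu}$, and
\[
Z_{\rho^2\mu}(\rho v)=\rho^{-1}Z_\mu(v),
\]
because both sides are odd and have the same principal parts and the same periods. It follows that $\alpha(\rho^2\mu)=\rho\,\alpha(\mu)$ and $c(\rho^2\mu)=\rho^2c(\mu)$. Thus $\alpha(0)=0$, and the Taylor series of $c$ contains only the powers $\mu^{3l+1}$. Finally $12c_1=\frac{d}{d\mu}g_2(\Lambda_\mu)|_{\mu=0}$. This is non-zero, since the Eisenstein series of weight four has a simple zero at $\rho$.
\end{proof}

\subsection{The family of surfaces}\label{sec-family}
Choose $k$ distinct points of $N_0$ at which $F''\cdot F''\neq0$. Around them choose disjoint conformal coordinate discs $\{|z_j|<3r\}$, with $r$ small. On the $j$-th disc a primitive of $\theta_{h_0,\sigma_0}$ has the form
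\[
2\Re\bigl(n_jz_j+n_j'z_j^2+\cdots\bigr).
\]
After rescaling $z_j$ we have
\begin{equation}\label{eq-n}
n_j\cdot n_j=0,\qquad |n_j|^2=\tfrac12,\qquad \beta_j:=n_j'\cdot n_j'\neq0 .
\end{equation}
In particular $n_j$ and $n_j'$ are linearly independent. Fix numbers $e_j\in\C$ with
\begin{equation}\label{eq-e}
e_j^2=-2\beta_jc_1 .
\end{equation}
They are non-zero by Lemma \ref{lem-c}.

A holomorphic quadratic differential that vanishes on an open set is zero. So the tangent space of $\Tc(N_0)$ at $\sigma_0$ has a basis represented by smooth Beltrami differentials supported outside the discs. Their small real linear combinations give local coordinates $\xi$ on $\Tc(N_0)$, centred at $\sigma_0$. Each $z_j$ is a conformal coordinate for all these structures. We write $\gamma_j(\xi,p)\in\C^d$ for the coefficient of $dz_j$ in $\theta_{h_0,\xi}$ at the point $z_j=p$. Thus
\begin{equation}\label{eq-gamma}
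\gamma_j(0,p)=n_j+2n_j'p+O(|p|^2).
\end{equation}

Let $\xi$ and $p_j,\mu_j,t_j\in\C$ be small, with $t_j\neq0$. Remove the discs $|z_j-p_j|\leq|t_j|/(2r)$ from $(N_0,\xi)$, and the disc $|w|\leq|t_j|/(2r)$ from $Y_{\mu_j}$. Then identify the surrounding annuli of outer radius $2r$ by
\begin{equation}\label{eq-plumb}
(z_j-p_j)\,w=t_j .
\end{equation}
The result is the surface $N$ with a conformal structure. The necks are separating, so canonically
\[
H^1(N;\R)=H^1(N_0;\R)\oplus\bigoplus_jH^1(Y_{\mu_j};\R).
\]

\begin{lemma}\label{lem-plumbing}
For small parameters the following hold.
\begin{enumerate}
\item[(i)] Where all $t_j\neq0$, the parameters $(\xi,p,\mu,t)$ are local coordinates on $\Tc(N)$, after a local choice of marking.
\item[(ii)] The energy $D_h$ extends across $t_j=0$ to a real-analytic function of $h$ and $(\xi,p,\mu,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orientation cover of $N$ is obtained by plumbing $2k$ tori, in conjugate pairs, to the orientation cover of $N_0$. Allow $\xi$ to be complex, and allow the parameters of the $2k$ tori to vary independently. This is the standard plumbing family of a stable curve with $2k$ elliptic tails. It is a Kuranishi family for each of its fibres near the origin; see \cite[Chapter XI]{ACG} and \cite[\S2]{Wo}.

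So, at a smooth fibre, the classifying map to the Teichm\"uller space of the cover is a local biholomorphism. It intertwines complex conjugation of the parameters with the action of the deck involution. The fixed loci are our parameter space and $\Tc(N)$ respectively, which proves (i).

All the fibres are of compact type, so their period matrix is holomorphic across $t_j=0$. The squared Hodge norm is a real-analytic function of the class and of the period matrix. This proves (ii).
\end{proof}

For small $\delta>0$, let $B$ be the compact set of all $x=(\xi,(p_j,u_j,\mu_j)_j)$ with
\[
|\xi|\leq\delta,\qquad |p_j|\leq\delta,\qquad |u_j-1|\leq\delta,\qquad |\mu_j|\leq\delta .
\]
Let $x_0$ be its centre. For small real $\eps\neq0$, let $N_\eps(x)$ be the surface constructed above with $t_j=\eps u_j$. Define $h_\eps\in H^1(N;\R^d\times\R)$ to be $(h_0,0)$ on $N_0$, and to be
\begin{equation}\label{eq-class}
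\lambda\longmapsto\bigl(2\eps\Re(n_j\bar\lambda),\ 2\eps^2\Re(e_j\lambda)\bigr),\qquad\lambda\in\Lambda,
\end{equation}
on the $j$-th torus. Let $\theta_\eps(x)$ be the harmonic form in this class on $N_\eps(x)$, and let $E_\eps(x)$ be its energy. Finally, for $s\in\C^d$ put
\[
Q_\mu(s)=\frac{|s|^2-\Re(\bar\mu\,s\cdot s)}{1-|\mu|^2}.
\]
For $|\mu|<1$ this is a positive definite real quadratic form.

We need two facts about these forms. They are proved in \S\ref{sec-pf-expansion} and \S\ref{sec-pf-zeros}.

\begin{proposition}\label{prop-expansion}
There is a continuous function $W$ on $B$ such that, uniformly on $B$,
\[
E_\eps(x)=D_{h_0}(\xi)-2\pi k\eps^2+8\pi\eps^2\sum_{j=1}^kQ_{\mu_j}\bigl(u_j\gamma_j(\xi,p_j)-n_j\bigr)+\eps^4W(x)+O(\eps^6).
\]
If $\xi=0$, and $p_j=0$ and $u_j=1$ for all $j$, then $W(x)=\sum_jW_j(\mu_j)$, where
\[
W_j(\mu)=-16\pi\Re\bigl(\beta_jc(\mu)\bigr)+4\pi\,\frac{|e_j|^2(1+|\mu|^2)-2\Re(e_j^2\mu)}{1-|\mu|^2}.
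\]
\end{proposition}

\begin{proposition}\label{prop-zeros}
If $\eps>0$ is small and $x$ is close to $x_0$, then $\theta_\eps(x)$ vanishes nowhere. The neighbourhood of $x_0$ can be chosen independently of $\eps$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm-handles}}\label{sec-minimize}
We argue in three steps.

\smallskip
\emph{Step I. The choice of $\delta$.} By Lemma \ref{lem-c} and \eqref{eq-e}, the linear terms of $W_j$ cancel, and
\[
W_j(\mu)=4\pi|e_j|^2+8\pi|e_j|^2|\mu|^2+O(|\mu|^3).
\]
By \eqref{eq-gamma} and the independence of $n_j$ and $n_j'$, the map $(u,p)\mapsto u\gamma_j(0,p)$ is an immersion at $(1,0)$. So we can fix $\delta$ such that, on $B$:
\begin{enumerate}
\item[(a)] $D_{h_0}(\xi)>D_{h_0}(0)$ for $\xi\neq0$;
\item[(b)] $u_j\gamma_j(0,p_j)=n_j$ only for $(u_j,p_j)=(1,0)$;
\item[(c)] $W_j(\mu_j)>W_j(0)$ for $\mu_j\neq0$.
\end{enumerate}

\smallskip
\emph{Step II. The minimum points converge to $x_0$.} Let $x_\eps$ be any minimum point of $E_\eps$ on $B$. From $E_\eps(x_\eps)\leq E_\eps(x_0)$ and Proposition \ref{prop-expansion} we get, at $x=x_\eps$,
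\[
\bigl[D_{h_0}(\xi)-D_{h_0}(0)\bigr]+8\pi\eps^2\sum_jQ_{\mu_j}\bigl(u_j\gamma_j(\xi,p_j)-n_j\bigr)+\eps^4\bigl[W(x)-W(x_0)\bigr]\leq C\eps^6 .
\]
The first two terms are non-negative and $W$ is bounded. Hence both of these terms are $O(\eps^4)$, and $W(x_\eps)\leq W(x_0)+C\eps^2$.

Consider a limit point of the $x_\eps$ as $\eps\to0$. It has $\xi=0$ by (a). It then has $(u_j,p_j)=(1,0)$ for all $j$, by (b) and the positivity of $Q_\mu$. Finally it satisfies $\sum_jW_j(\mu_j)\leq\sum_jW_j(0)$, so all $\mu_j$ vanish by (c). Thus $x_\eps\to x_0$, for every choice of minimum points.

\smallskip
\emph{Step III. The class $h_\eps$ is good.} Fix $\eps>0$ so small that every minimum point of $E_\eps$ is interior to $B$ and is covered by Proposition \ref{prop-zeros}. Since $B$ is contractible, the surfaces $N_\eps(x)$ can be marked continuously. This gives a map $B\to\Tc(N)$, which is open on the interior of $B$ by Lemma \ref{lem-plumbing}(i). Let $K$ be its image. The minimum points of $D_{h_\eps}|_K$ are the images of the minimum points of $E_\eps$. They are therefore interior to $K$, and the corresponding harmonic forms vanish nowhere. \qed

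\section{Harmonic forms on the plumbed surfaces}\label{sec-forms}

It remains to prove Propositions \ref{prop-expansion} and \ref{prop-zeros}. After some preliminaries in \S\ref{sec-prelim}, we derive an exact formula for the energy in \S\ref{sec-formula}. All constants are uniform for $x\in B$.

\subsection{Preliminaries}\label{sec-prelim}
Let $S$ be either $(N_0,\xi)$, with the $k$ coordinates $z=z_j-p_j$, or $Y_\mu$, with the coordinate $z=w$. We suppress the index of the marked point. For a sequence $s=(s_m)_{m\geq1}$ put
\[
\|s\|=\sum_m|s_m|(4/r)^m .
\]
If $\|s\|<\infty$, there is a single-valued function $G(s)$, harmonic outside the discs $|z|\leq r/4$, which has near each marked point the expansion
\[
G(s)=\text{const}+2\Re\sum_{m\geq1}\bigl(s_mz^{-m}+R_S(s)_m\,z^m\bigr).
\]
To construct it, multiply $2\Re\sum s_mz^{-m}$ by a cut-off function equal to $1$ on $|z|\leq r/2$ and supported in $|z|<r$. The Laplacian of the product is smooth and has integral zero, so we can remove it by solving a Poisson equation on $S$. The function $G(s)$ is unique up to a constant, and the operator $R_S$ is real-linear. Elliptic estimates and Cauchy's inequalities give
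\begin{equation}\label{eq-bound}
|R_S(s)_m|\leq C\|s\|\,r^{-m},\qquad |dG(s)|\leq C\|s\|\ \text{ outside the discs }|z|<r/2 .
\end{equation}
For vector-valued sequences these definitions apply to each component.

On a circle $|z|=\text{const}$, with $\partial$ the derivative in the direction of increasing $|z|$, Fourier expansion gives
\begin{equation}\label{eq-green}
\oint(U\,\partial H-H\,\partial U)=-8\pi\Re\sum_m m\,a_m\cdot s_m
\end{equation}
for $U=2\Re\sum a_mz^m$ and $H=2\Re\sum s_mz^{-m}$. The same integral vanishes if $U$ and $H$ both contain only non-negative powers of $z$, or both only non-positive powers. Green's identity for $G(s)$ and $G(s')$ therefore yields
\begin{equation}\label{eq-recip}
\Re\sum_m m\,s_m\cdot R_S(s')_m=\Re\sum_m m\,s'_m\cdot R_S(s)_m .
\end{equation}

From now on $R$ denotes the operator of the torus $Y_\mu$. We write $s^{[l]}$ for the sequence with the vector $s$ in place $l$ and zeros elsewhere. Since $w$ is odd in $v$,
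\begin{equation}\label{eq-parity}
R(s^{[l]})_m=0\qquad\text{if $l+m$ is odd.}
\end{equation}
For $l=1,2$ we have explicitly $G(s^{[1]})=2\Re\bigl(s(Z_\mu-L_\mu)\bigr)$ and $G(s^{[2]})=2\Re(s\wp)$. Because $Z_\mu=1/w$ exactly, the regular part of $G(s^{[1]})$ is $-2\Re(sL_\mu)$. Together with \eqref{eq-c} this gives
\begin{equation}\label{eq-R}
R(s^{[1]})_1=-\frac{\bar s-\bar\mu s}{1-|\mu|^2},\qquad R(s^{[2]})_2=c(\mu)\,s .
\end{equation}
In particular, $-\Re\bigl(s'\cdot R(s^{[1]})_1\bigr)$ is the symmetric bilinear form $Q_\mu(s',s)$ associated with $Q_\mu$.

\subsection{An exact formula for the energy}\label{sec-formula}
Let $\theta$ be a harmonic form on the plumbed surface. Its class determines a harmonic form on $(N_0,\xi)$, of energy $D_0$, and harmonic forms on the tori, of energies $D_j$. At a given neck, write their primitives as
\[
2\Re\sum_{m\geq1}a_mz^m\qquad\text{and}\qquad2\Re\sum_{m\geq1}b_mw^m .
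\]
The form $\theta$ is closed and coclosed, and the neck bounds a torus with a disc removed. So $\theta$ has neither period nor flux around the neck, and it has there a primitive
\begin{equation}\label{eq-H}
H=2\Re\sum_{m\geq1}\bigl(A_mz^m+B_mw^m\bigr),\qquad zw=t .
\end{equation}

\begin{lemma}\label{lem-formula}
On the side of $N_0$, the form $\theta$ is the harmonic form of $(N_0,\xi)$ plus $dG\bigl((t^mB_m)_m\bigr)$. On the side of a torus, it is the harmonic form of that torus plus $dG\bigl((t^mA_m)_m\bigr)$. Consequently
\begin{equation}\label{eq-system}
A=a+R_{N_0}\bigl((t^mB_m)_m\bigr),\qquad B=b+R\bigl((t^mA_m)_m\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq-energy}
\int_N|\theta|^2=D_0+\sum_jD_j-8\pi\sum_{\mathrm{necks}}\Re\sum_{m\geq1}m\,t^m\bigl(a_m\cdot B_m+b_m\cdot A_m\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On each side, the difference between $\theta$ and the stated form is exact, and it extends harmonically over the removed discs. It therefore vanishes. Comparing coefficients gives \eqref{eq-system}.

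Cut each neck along the circle $|z|=|t|^{1/2}$, and let $N_0'$ be the piece coming from $N_0$. On it write $\theta=\theta'+dG$, where $\theta'$ is the harmonic form of $(N_0,\xi)$. Near each circle write $\theta'=dU$, and choose the constants so that $H=U+G$. We have
\[
|\theta|^2=|\theta'|^2+\langle dG,\theta'\rangle+\langle dG,\theta\rangle .
\]
Integration by parts gives
\begin{align*}
\int_{N_0'}|\theta|^2&=D_0-\oint U\,\partial U-\oint G\,\partial U-\oint G\,\partial H\\
&=D_0-\oint H\,\partial H+\oint(U\,\partial H-H\,\partial U),
\end{align*}
where the integrals are summed over the circles. The same identity holds on each torus. The terms $\oint H\,\partial H$ from the two sides of a circle cancel, since the normals are opposite. Applying \eqref{eq-green} to the remaining terms gives \eqref{eq-energy}.
\end{proof}

For a sequence of Taylor coefficients such as $A$, we write $A=O(\eps^l)$ when $\sup_mr^m|A_m|\leq C|\eps|^l$. These suprema are finite for $A$ and $B$, because the power series in \eqref{eq-H} converge in discs of radius $2r$. By \eqref{eq-bound}, the operators in \eqref{eq-system} have norm $O(\eps)$ with respect to these suprema when $t_j=\eps u_j$. Hence
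\begin{equation}\label{eq-apriori}
a,b=O(\eps^l)\quad\Longrightarrow\quad A,B=O(\eps^l).
\end{equation}

\subsection{Proof of Proposition \ref{prop-expansion}}\label{sec-pf-expansion}
By Lemma \ref{lem-plumbing}(ii), $E_\eps(x)$ is real-analytic in $(\eps,x)$, including at $\eps=0$. The identity of $N_0$ and the maps $v\mapsto-v$ of the tori define a conformal map $N_\eps(x)\to N_{-\eps}(x)$. It pulls $h_{-\eps}$ back to $h_\eps$, up to the sign of the last component. So $E_\eps$ is even in $\eps$, and
\[
E_\eps=E^{(0)}+\eps^2E^{(2)}+\eps^4W+O(\eps^6)
\]
with continuous coefficients. We now identify them.

\smallskip
\emph{Step I. The last component.} Here $a=0$ and $b=O(\eps^2)$. By \eqref{eq-apriori} and \eqref{eq-system},
\begin{equation}\label{eq-last}
B=O(\eps^2),\qquad A=O(\eps^3).
\end{equation}
So the sum over the necks in \eqref{eq-energy} is $O(\eps^6)$. On a torus, dropping the index $j$, the harmonic form in this class is the differential of
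\[
2\eps^2\Re\bigl(e\,\overline{L_\mu}\bigr)=2\eps^2\Re\Bigl(\frac{e-\bar e\bar\mu}{1-|\mu|^2}\,v\Bigr).
\]
Its energy is $4\pi\eps^4|e-\bar e\bar\mu|^2/(1-|\mu|^2)$. This is $\eps^4$ times the second term of $W_j$.

\smallskip
\emph{Step II. The first $d$ components, to order $\eps^2$.} Now $D_0=D_{h_0}(\xi)$. Consider one neck and drop the index $j$. Then $a_1=\gamma(\xi,p)$. On the torus, the harmonic form is the differential of $2\eps\Re(nL_\mu)$. By \S\ref{sec-prelim} and \eqref{eq-n}, its coefficients and its energy are
\begin{equation}\label{eq-b}
b=-\eps R(n^{[1]}),\qquad D_j=4\pi\eps^2\,\frac{|\bar n-\bar\mu n|^2}{1-|\mu|^2}=2\pi\eps^2\,\frac{1+|\mu|^2}{1-|\mu|^2}.
\end{equation}
From \eqref{eq-apriori} we have $A=O(1)$. Then \eqref{eq-system} gives in turn $B=O(\eps)$ and
\begin{equation}\label{eq-AB}
A-a=O(\eps^2),\qquad B=\eps R\bigl((s-n)^{[1]}\bigr)+O(\eps^2),\qquad\text{where }s=ua_1 .
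\end{equation}
At order $\eps^2$ only $m=1$ contributes to the sum in \eqref{eq-energy}. By \eqref{eq-R} its contribution is $\eps^2$ times
\[
8\pi Q_\mu(s,s-n)-8\pi Q_\mu(s,n)=8\pi Q_\mu(s-n)-8\pi Q_\mu(n).
\]
Since $8\pi Q_\mu(n)=4\pi/(1-|\mu|^2)$, adding $D_j$ gives $\eps^2\bigl(8\pi Q_\mu(s-n)-2\pi\bigr)$. This proves the first assertion of the proposition.

\smallskip
\emph{Step III. The first $d$ components, to order $\eps^4$.} Suppose that $\xi=0$, and that $p_j=0$ and $u_j=1$ for all $j$. At each neck we then have $t=\eps$, $a_1=n$ and $a_2=n'$. By \eqref{eq-b}, the second equation of \eqref{eq-system} becomes
\[
B=R\bigl(\eps(A_1-a_1),\ \eps^2A_2,\ \eps^3A_3,\ \dots\bigr).
\]
As $A-a=O(\eps^2)$, we get $B=O(\eps^2)$. By \eqref{eq-parity} we also get $B_1=O(\eps^3)$. Hence $\|(\eps^mB_m)_m\|=O(\eps^4)$ at every neck, and the first equation of \eqref{eq-system} improves to $A-a=O(\eps^4)$. It follows that
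\[
B=\eps^2R(a_2^{[2]})+\eps^3R(a_3^{[3]})+O(\eps^4).
\]
Using \eqref{eq-parity} again, which also gives $b_2=0$, we find
\begin{multline*}
\sum_m m\,\eps^m(a_m\cdot B_m+b_m\cdot A_m)=-\eps^2\,n\cdot R(n^{[1]})_1\\
+\eps^4\Bigl[n\cdot R(a_3^{[3]})_1+2a_2\cdot R(a_2^{[2]})_2-3a_3\cdot R(n^{[1]})_3\Bigr]+O(\eps^5).
\end{multline*}
By \eqref{eq-recip}, the real parts of the first and third terms in the bracket cancel. By \eqref{eq-R}, the middle term equals $2\beta c(\mu)$. The terms $D_0$ and $D_j$ contribute nothing at order $\eps^4$. So by \eqref{eq-energy}, this neck contributes $-16\pi\Re(\beta c(\mu))$ to $W$. Together with Step I, this gives the formula for $W_j$. \qed

\subsection{Proof of Proposition \ref{prop-zeros}}\label{sec-pf-zeros}
Let $(\eps,x)\to(0,x_0)$, and write $\theta=\theta_\eps(x)$. We cover the surface by three kinds of regions.

\smallskip
(i) Consider $N_0$ minus the discs $|z_j-p_j|<r/2$. By Lemma \ref{lem-formula} and \eqref{eq-bound}, the first $d$ components of $\theta$ converge there uniformly to $\theta_{h_0,\sigma_0}$, which has no zeros.

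\smallskip
(ii) Consider $Y_{\mu_j}$ minus the disc $|w|<r/2$. By Lemma \ref{lem-formula}, \eqref{eq-bound} and \eqref{eq-last}, the last component of $\eps^{-2}\theta$ converges there uniformly to $2\Re(e_j\,dv)$. This form has no zeros, because $e_j\neq0$.

\smallskip
(iii) Consider the part of a neck where $|z|\leq r/2$ and $|w|\leq r/2$. For the first $d$ components, \eqref{eq-H} gives
\[
\frac{\partial H}{\partial z}=\sum_m mA_mz^{m-1}-\frac1t\sum_m mB_mw^{m+1}.
\]
In \eqref{eq-AB} we have $s\to n$, so $\sup_mr^m|B_m|=o(\eps)$. As $t=\eps u$ with $u\to1$, the second term tends to zero uniformly. The first term converges uniformly to the coefficient of $dz_j$ in $\theta_{h_0,\sigma_0}$, which is bounded away from zero on the disc.

\smallskip
Hence $\theta$ has no zeros once $(\eps,x)$ is close enough to $(0,x_0)$. \qed

\end{document}
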